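\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=20mm,bottom=20mm,textwidth=165mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\title{NSR singular vectors and Uglov polynomials\\ from two screening operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein and Vargulevich proved that the singular vectors of the $\mathcal N=1$ super Virasoro algebra become rectangular Uglov symmetric functions after bosonization. We give a short direct proof of their theorem, which covers the Neveu--Schwarz and Ramond sectors at once. It uses neither the $q$-Virasoro algebra nor the Macdonald operator.
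\end{abstract}

\section{Introduction}

Free field realizations often turn singular vectors into well-known symmetric functions. For the Virasoro algebra one obtains Jack functions labelled by rectangles \cite{MY,AMOS}. For its $q$-deformation one obtains Macdonald functions of the same shape \cite{SKAO}.

The $\mathcal N=1$ super Virasoro algebra is called the NSR algebra below, after its Neveu--Schwarz (NS) and Ramond (R) sectors. For this algebra the answer is given by Uglov functions \cite{U}, the limits of Macdonald functions at $q,t\to-1$. This was conjectured for the NS sector in \cite{BBT} and proved for both sectors by Bershtein and Vargulevich \cite{BV}.\footnote{An earlier argument for the NS sector appears in \cite{Y}. According to \cite[Remark 6.2]{BV} it is incomplete.} Their proof, the only complete one known to us, starts from the theorem of \cite{SKAO} and expands the $q$-Virasoro current to first order at $q=t=-1$. In the R sector it also needs an expansion of the Macdonald operator.

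Here we prove the theorem without deforming the algebra. The Uglov function of the rectangle $(r^s)$ is determined by two conditions:
\begin{itemize}
\item[(A)] it involves only monomial functions $m_\nu$ with $\nu_1\le r$;
\item[(B)] it is orthogonal to all $m_\nu$ with more than $s$ rows.
\end{itemize}
The NSR algebra depends on a parameter $\beta$ and has two screening operators. If $\beta^2$ is a positive odd integer, the first one gives the singular vector as a constant term, from which (A) can be read off. If $\beta^{-2}$ is a positive odd integer, the second one gives (B) by the same computation. The singular vector is unique and rational in $\beta$, so both conditions hold identically. The proof rests on the definition of Macdonald functions and on the standard free field realization. Existence and uniqueness of the singular vector are obtained along the way, without the determinant formula.

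The tools are known. For the screening operators of the NSR algebra see \cite{KM}. They are written through the odd boson in \cite{IOY}, and Yanagida \cite{Y} uses one of them to check the case $r=1$. In the Virasoro case both screening integrals appear in \cite{AMOS}, where it is also noted that the contour simplifies at integer coupling. These integrals are identified with Jack functions by means of the Calogero--Sutherland Hamiltonian \cite{MY,AMOS} or of orthogonality on the torus \cite{RW}. Cai and Jing \cite{CJ} realize rectangular Jack functions by vertex operators at integer coupling, using the special position of rectangles in the dominance order. What we add is to take one of the conditions (A), (B) from each screening operator, which makes a Hamiltonian or a torus orthogonality theorem unnecessary. We have not found this argument in the literature.

Screening operators also lead to formulas for the same vectors as linear combinations of Jack superpolynomials \cite{BMRW}. We do not use these formulas.

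Section~\ref{sec:Uglov} characterizes rectangular Uglov functions. Section~\ref{sec:NSR} fixes notation for the NSR algebra, and Section~\ref{sec:bos} treats its bosonization. The screening computation is done in Section~\ref{sec:scr}. Theorem~\ref{th:main} is stated and proved in Section~\ref{sec:main}.

Throughout, $\beta$ and $\gamma$ are nonzero complex numbers, and \emph{generic} means outside a finite set, which may depend on the partition considered.

\section{Uglov symmetric functions}\label{sec:Uglov}

We follow the notation of \cite{Mac}. Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions in $x_1,x_2,\dots$, where $p_n=\sum_i x_i^n$. Let $U_\mu$ be the span of the monomial functions $m_\nu$ with $\nu<\mu$ in the dominance order. By \cite[Ch.~VI, (4.7)]{Mac}, the Macdonald function $P_\mu(q,t)$ is the element of $m_\mu+U_\mu$ orthogonal to $U_\mu$ for the bilinear form
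\begin{equation}\label{eq:qtform}
\langle p_\mu,p_\nu\rangle_{q,t}=\delta_{\mu\nu}\,\mathsf z_\mu\prod_{i=1}^{\ell(\mu)}\frac{1-q^{\mu_i}}{1-t^{\mu_i}} .
\end{equation}
Here $\mathsf z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$.

\begin{define}
The \emph{Uglov symmetric function} is
$P^{(\gamma,2)}_\mu=\lim_{\hbar\to0}P_\mu(-e^{\hbar},-e^{\gamma\hbar})$.
\end{define}

In this limit the form \eqref{eq:qtform} becomes
\begin{equation}
\langle p_\mu,p_\nu\rangle_\gamma=\delta_{\mu\nu}\,\mathsf z_\mu\,\gamma^{-\ev(\mu)},
\end{equation}
where $\ev(\mu)$ is the number of even parts of $\mu$. Its Gram determinant in the monomial basis of $U_\mu$ is a Laurent polynomial in $\gamma$, positive for $\gamma>0$. So for generic $\gamma$ the form is nondegenerate on $U_\mu$. By Cramer's rule the limit then exists, is rational in $\gamma$, and is the element of $m_\mu+U_\mu$ orthogonal to $U_\mu$.

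\begin{remark}\label{rem:special}
This remark is needed only for the finitely many remaining values $\gamma_0$. We claim that if $P_\mu(-e^\hbar,-e^{\gamma_0\hbar})$ makes sense, then its limit is the value at $\gamma_0$ of the same rational function. The reduced denominator of each coefficient of $P_\mu(q,t)$ divides a product of binomials $1-q^it^j$ \cite[Ch.~VI, (7.13$'$)]{Mac}. Near $(\hbar,\gamma)=(0,\gamma_0)$ it therefore equals $\hbar^m(\gamma-\gamma_0)^n$ times a nonvanishing holomorphic function. Our assumption means that $n=0$. The factor $\hbar^m$ divides the numerator, because the limit exists for generic $\gamma$. So the coefficient is holomorphic at $(0,\gamma_0)$, which proves the claim.
\end{remark}

Fix positive integers $r,s$ and consider two conditions on $\psi\in\Lambda$:
\begin{itemize}
\item[(A)] $\psi$ is a linear combination of the $m_\nu$ with $\nu_1\le r$;
\item[(B)] $\langle\psi,m_\nu\rangle_\gamma=0$ whenever $\ell(\nu)>s$.
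\end{itemize}

\begin{lemma}\label{lem:AB}
Let $\gamma$ be generic. If $\psi$ is homogeneous of degree $rs$ and satisfies \textup{(A)} and \textup{(B)}, then $\psi$ is a multiple of $P^{(\gamma,2)}_{(r^s)}$.
\end{lemma}

\begin{proof}
For a partition $\nu$ of $rs$, we have $\nu\le(r^s)$ if and only if $\nu_1\le r$. If $\nu<(r^s)$, then $\ell(\nu)>s$. By (A), the difference of $\psi$ and a suitable multiple of $P^{(\gamma,2)}_{(r^s)}$ lies in $U_{(r^s)}$. By (B), this difference is orthogonal to $U_{(r^s)}$. Hence it is zero.
\end{proof}

Both conditions are produced by the series
\begin{equation}
\Gamma_u(z)=\exp\Big(-\sum_{n\text{ odd}}\frac{p_n}{n}z^n+u\sum_{n\text{ even}}\frac{p_n}{n}z^n\Big),
\end{equation}
in which the sums run over positive $n$.

\begin{lemma}\label{lem:Gamma}
All coefficients of $\Gamma_{-1}(z_1)\cdots\Gamma_{-1}(z_r)$ satisfy \textup{(A)}. All coefficients of $\Gamma_\gamma(z_1)\cdots\Gamma_\gamma(z_s)$ satisfy \textup{(B)}.
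\end{lemma}

\begin{proof}
The first product equals $\prod_i\prod_{j=1}^r(1-x_iz_j)$, which has degree $r$ in each $x_i$. The second equals $\sum_\mu \mathsf z_\mu^{-1}\gamma^{\ev(\mu)}p_\mu(-z_1,\dots,-z_s)\,p_\mu$. Its pairing with any $h\in\Lambda$ is therefore $h(-z_1,\dots,-z_s)$, and this vanishes for $h=m_\nu$ with $\ell(\nu)>s$.
\end{proof}

\section{NSR algebra}\label{sec:NSR}

Our conventions are those of \cite{BV}. Put $\delta=1/2$ in the NS sector and $\delta=0$ in the R sector.

\begin{define}
The \emph{NSR algebra} has even generators $L_n$ ($n\in\Z$), odd generators $G_k$ ($k\in\Z+\delta$), central charge $c$, and brackets
\begin{equation}\label{eq:NSR}
\begin{gathered}
{[L_m,L_n]}=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\delta_{m+n,0},\qquad
[L_n,G_k]=(\tfrac n2-k)G_{n+k},\\
\{G_k,G_l\}=2L_{k+l}+\tfrac c3(k^2-\tfrac14)\delta_{k+l,0}.
\end{gathered}
\end{equation}
A nonzero vector in a module is \emph{singular} if all $L_n$ and $G_k$ with $n,k>0$ annihilate it.
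\end{define}

We write $c=\frac32-12\rho^2$ with $2\rho=\beta-\beta^{-1}$. From now on we assume $r-s\equiv1-2\delta\pmod 2$. In the R sector we also fix a sign $\varepsilon$.

\begin{define}
The \emph{Verma module} $M_{r,s}$ is induced from a singular vector on which $L_0$ and, in the R sector, $G_0$ act by the numbers
\begin{equation}
\Delta_{r,s}=\frac{(r\beta-s\beta^{-1})^2}{8}-\frac{\rho^2}{2}+\frac{1-2\delta}{16},
\qquad
\lambda_{r,s}=\varepsilon\,\frac{r\beta-s\beta^{-1}}{2\sqrt2}.
\end{equation}
\end{define}

This module has a basis of ordered monomials in $L_{-n},G_{-k}$ ($n,k>0$), in which each $G_{-k}$ occurs at most once. It is graded by \emph{level}, with $L_{-n}$ of level $n$ and $G_{-k}$ of level $k$.

\section{Bosonization}\label{sec:bos}

The Heisenberg--Clifford algebra has generators $a_n$ ($n\in\Z$), $f_k$ ($k\in\Z+\delta$) and relations
\begin{equation}\label{eq:HC}
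[a_n,a_m]=n\delta_{n+m,0},\qquad \{f_k,f_l\}=\delta_{k+l,0},\qquad [a_n,f_k]=0 .
\end{equation}

\begin{define}
The \emph{Fock module} $F_\alpha$ is induced from a vector $\ket\alpha$ with $a_n\ket\alpha=f_k\ket\alpha=0$ for $n,k>0$ and $a_0\ket\alpha=\alpha\ket\alpha$. In the R sector we also require $f_0\ket\alpha=\frac{\varepsilon}{\sqrt2}\ket\alpha$.
\end{define}

This module is irreducible. It has a basis of monomials in $a_{-n},f_{-k}$ ($n,k>0$), and is graded by level in the same way as $M_{r,s}$. We use this basis to identify all $F_\alpha$ as vector spaces.

Let $a(w)=\sum a_nw^{-n-1}$ and $f(w)=\sum f_kw^{-k-1/2}$. The standard free field realization (see e.g.\ \cite{KM}) states that
\begin{equation}
\sum_n L_nw^{-n-2}=\tfrac12{:}a^2{:}+\rho\,\partial a+\tfrac12{:}\partial f\,f{:},
\qquad
\sum_k G_kw^{-k-3/2}=fa+2\rho\,\partial f
\end{equation}
define an action of the NSR algebra on $F_\alpha$. In particular,
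\begin{equation}\label{eq:G}
G_k=\sum_{n\in\Z}a_nf_{k-n}-(2k+1)\rho f_k .
\end{equation}
The vector $\ket\alpha$ is singular. On it $L_0=\frac12\alpha^2-\rho\alpha+\frac{1-2\delta}{16}$ and, in the R sector, $G_0=\varepsilon(\alpha-\rho)/\sqrt2$. So there is a homomorphism
\begin{equation}\label{eq:VermaFock}
M_{r,s}\to F_{\alpha_{r,s}},\qquad \alpha_{r,s}=\tfrac12(1+r)\beta-\tfrac12(1+s)\beta^{-1},
\end{equation}
which sends the highest weight vector to $\ket{\alpha_{r,s}}$.

\begin{lemma}\label{lem:unique}
For generic $\beta$, the map \eqref{eq:VermaFock} is bijective on levels up to $rs/2$, and $F_{\alpha_{r,s}}$ has at most one singular vector of level $rs/2$, up to a factor.
\end{lemma}

\begin{proof}
For $n,k\neq0$, the operators $L_n$ and $G_k$ on $F_\alpha$ equal $(\alpha-(n+1)\rho)a_n$ and $(\alpha-(2k+1)\rho)f_k$ plus terms independent of $\alpha$ and $\beta$. For $\alpha=\alpha_{r,s}$, the operators $\beta^{-1}L_n$ and $\beta^{-1}G_k$ are thus polynomial in $\beta^{-1}$, and at $\beta^{-1}=0$ they become
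\begin{equation}
\tfrac12(r-n)\,a_n\qquad\text{and}\qquad\tfrac12(r-2k)\,f_k .
\end{equation}
Both claims are lower bounds for ranks of finite matrices built from these operators, so it suffices to check them at $\beta^{-1}=0$. There the ordered monomials in the negative modes give nonzero multiples of the basis vectors of $F_\alpha$, which proves the first claim. The common kernel of the positive modes is spanned by the basis monomials that involve only $a_{-r}$ and $f_{-r/2}$ (if the latter mode exists). Since $f_{-r/2}$ occurs at most once, at most one such monomial has level $rs/2$.
\end{proof}

\subsection{Odd bosonization}

We now describe the map to symmetric functions used in \cite{BBT,BV}. Consider the following operator on $\Lambda$, where the sums in the exponents run over positive $n$:
\begin{equation}
V(z)=\sum_{j\in\Z}V_jz^{-j}
=\exp\Big(-\sum_{n\text{ odd}}\frac{p_n}{n}z^n\Big)\exp\Big(2\sum_{n\text{ odd}}\frac{\partial}{\partial p_n}z^{-n}\Big).
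\end{equation}
Normal ordering gives
\begin{equation}\label{eq:VV}
V(z_1)V(z_2)=\frac{1-z_2/z_1}{1+z_2/z_1}\,{:}V(z_1)V(z_2){:}\,.
\end{equation}
The sum of this prefactor and the one with $z_1,z_2$ exchanged is $2\sum_{n\in\Z}(-z_2/z_1)^n$, and ${:}V(z)V(-z){:}=1$. Hence $\{V_i,V_j\}=2(-1)^j\delta_{i+j,0}$. Put $\sigma=\mathrm i/\sqrt2$ in the NS sector and $\sigma=\varepsilon/\sqrt2$ in the R sector. Then
\begin{equation}\label{eq:odd}
f_k\mapsto\sigma V_{2k},\qquad
a_n\mapsto-2\beta n\frac{\partial}{\partial p_{2n}},\qquad
a_{-n}\mapsto-\frac{p_{2n}}{2\beta}\quad(n>0),\qquad a_0\mapsto\alpha
\end{equation}
respects the relations \eqref{eq:HC}, and $1\in\Lambda$ satisfies the conditions imposed on $\ket\alpha$. Since $F_\alpha$ is irreducible, we obtain an embedding
\begin{equation}
\iota\colon F_\alpha\to\Lambda,\qquad\ket\alpha\mapsto1 .
\end{equation}
It sends level $n$ to degree $2n$. It does not depend on $\alpha$, and it depends on $\beta$ only through a rescaling of each basis monomial by a power of $\beta$.

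The modes $V_j$ of the other parity form the additional fermion of \cite[Sec.~4.1]{BV}. In the notation $\Lambda\cong F_\alpha\otimes F^{add}$ used there, $\iota$ is the inclusion of $F_\alpha\otimes\ket1$. The additional fermion plays no role below.

\section{Screening operators}\label{sec:scr}

Let $b=\beta$ or $b=-\beta^{-1}$. In both cases $b-2\rho=b^{-1}$. Define the vertex operator from $F_\alpha$ to $F_{\alpha+b}$ by
\begin{equation}
E(w)=w^{b\alpha}\exp\Big(b\sum_{n>0}\frac{a_{-n}}{n}w^n\Big)\exp\Big(-b\sum_{n>0}\frac{a_n}{n}w^{-n}\Big).
\end{equation}
It commutes with all $f_k$ and satisfies
\begin{equation}\label{eq:E}
[a_n,E(w)]=bw^nE(w),\qquad
b^{-1}\partial E(w)=\sum_{n<0}w^{-n-1}a_nE(w)+\sum_{n\ge0}w^{-n-1}E(w)a_n .
\end{equation}
Suppose that
\begin{equation}\label{eq:parity}
2b\alpha+1\in2\Z+2\delta .
\end{equation}
Then $f(w)E(w)$ contains only integer powers of $w$, and we define the \emph{screening operator}
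\begin{equation}
Q=\Res_w f(w)E(w)\colon F_\alpha\to F_{\alpha+b}.
\end{equation}
The next lemma is classical \cite{KM}. We include a proof for both sectors.

\begin{lemma}\label{lem:Q}
The operator $Q$ anticommutes with $G_k$ for $k\ge0$ and commutes with $L_n$ for $n>0$.
\end{lemma}

\begin{proof}
We omit the argument $w$ of $f$ and $E$. From $\{f_l,f\}=w^{l-1/2}$ and \eqref{eq:E} we get
\[
\{a_nf_{k-n},fE\}=
\begin{cases}
w^{k-n-1/2}Ea_n+bw^nf_{k-n}fE,& n\ge0,\\
w^{k-n-1/2}a_nE-bw^nff_{k-n}E,& n<0.
\end{cases}
\]
The first terms sum over $n$ to $b^{-1}w^{k+1/2}\partial E$. Split $f=f_\le+f_>$ into the modes $f_l$ with $l\le k$ and with $l>k$. The second terms sum to $bw^{k+1/2}(f_\le f-ff_>)E$, and for $k\ge0$
\[
f_\le f-ff_>=f_\le^2-f_>^2=\tfrac12\,\#\{l\in\Z+\delta:|l|\le k\}\,w^{-1}=(k+\tfrac12)w^{-1}.
\]
Adding the contribution of the last term of \eqref{eq:G}, we find
\[
\{G_k,fE\}=b^{-1}w^{k+1/2}\partial E+(b-2\rho)(k+\tfrac12)w^{k-1/2}E=b^{-1}\partial\big(w^{k+1/2}E\big).
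\]
A derivative has zero residue, so $\{G_k,Q\}=0$. Finally, $2L_n=\{G_\delta,G_{n-\delta}\}$ for $n>0$.
\end{proof}

Below, $\CT$ denotes the constant term in the variables $z$.

\begin{proposition}\label{prop:CT}
Let $(b,N,d)$ be $(\beta,r,s)$ or $(-\beta^{-1},s,r)$. Assume that $\kappa=b^2$ is a positive odd integer. Then $v=Q^N\ket{\alpha_{r,s}-Nb}$ is a well-defined nonzero singular vector of level $rs/2$ in $F_{\alpha_{r,s}}$, and
\begin{equation}\label{eq:CT}
\iota(v)=\pm\,\sigma^N\CT\Big[W(z)\prod_{j=1}^Nz_j^{-d}\,\Gamma_{-b/\beta}(z_j)\Big],
\end{equation}
where $W$ is the Laurent polynomial
\begin{equation}
W(z)=\prod_{1\le i<j\le N}\Big(2-\frac{z_i}{z_j}-\frac{z_j}{z_i}\Big)^{\frac{\kappa+1}2}\Big(2+\frac{z_i}{z_j}+\frac{z_j}{z_i}\Big)^{\frac{\kappa-1}2}.
\end{equation}
\end{proposition}

\begin{proof}
In both cases $\alpha_{r,s}=\frac12(1+N)b-\frac12(1+d)b^{-1}$. The $j$-th factor $Q$ from the left acts on $F_\alpha$ with $\alpha=\alpha_{r,s}-jb$, and for this $\alpha$
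\begin{equation}\label{eq:exp}
2b\alpha+1=(N+1-2j)\kappa-d\equiv r-s+1\equiv2\delta\pmod2 .
\end{equation}
So \eqref{eq:parity} holds at every step. By Lemma~\ref{lem:Q}, all $L_n,G_k$ with $n,k>0$ annihilate $v$.

By \eqref{eq:parity}, the series $zE(z^2)$ contains only powers $z^{2k}$ with $k\in\Z+\delta$, and $Q$ is the sum of $f_k$ times the coefficient of $z^{2k}$. Hence \eqref{eq:odd} turns $Q$ into $\sigma\CT[V(z)\,zE(z^2)]$. Now normally order the product of $N$ such operators, with variables $z_1,\dots,z_N$, and apply it to $1$. The creation parts give $\prod_j\Gamma_{-b/\beta}(z_j)$. By \eqref{eq:exp}, the powers $z_j^{2b\alpha+1}$ give $\prod_jz_j^{-d}\prod_{i<j}(z_j/z_i)^{-\kappa}$. For $i<j$ put $y=z_j/z_i$. Reordering the two factors $V$ gives $(1-y)/(1+y)$ by \eqref{eq:VV}, and reordering the two factors $E$ gives $(1-y^2)^\kappa$. Since
\[
y^{-\kappa}\,\frac{1-y}{1+y}\,(1-y^2)^\kappa=(y+y^{-1}-2)^{\frac{\kappa+1}2}(y+y^{-1}+2)^{\frac{\kappa-1}2},
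\]
we obtain \eqref{eq:CT}. As $W$ is homogeneous of degree zero, $\iota(v)$ has degree $Nd=rs$.

It remains to show that $v\ne0$. Write $\Gamma_{-b/\beta}(z)=1+\sum_{n>0}g_nz^n$. Each $g_n$ is a nonzero multiple of $p_n$ plus a polynomial in $p_1,\dots,p_{n-1}$, so the $g_n$ are algebraically independent. The coefficient of $g_d^N$ in the constant term \eqref{eq:CT} is $\CT W$. This number is positive: it is the mean of $W$ over the torus $|z_1|=\dots=|z_N|=1$, on which $W$ is nonnegative and not identically zero.
\end{proof}

\section{Singular vectors and symmetric polynomials}\label{sec:main}

We can now state and prove the theorem.

\begin{theorem}\label{th:main}
Let $r,s$ be positive integers, with $r-s$ even in the NS sector and odd in the R sector.
\begin{enumerate}
\item[\textup{(1)}] For generic $\beta$, each of the modules $M_{r,s}$ and $F_{\alpha_{r,s}}$ has a singular vector of level $rs/2$, unique up to a factor. The map \eqref{eq:VermaFock} identifies these vectors. Denoting them by $\chi_{r,s}$, we have
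\begin{equation}
\iota(\chi_{r,s})=\operatorname{const}\cdot P^{(1/\beta^2,2)}_{(r^s)},\qquad\operatorname{const}\ne0 .
\end{equation}
\item[\textup{(2)}] For every $\beta$ at which $P^{(1/\beta^2,2)}_{(r^s)}$ is defined, this function equals $\iota(v)$ for a singular vector $v\in F_{\alpha_{r,s}}$. In the R sector,
\begin{equation}\label{eq:G0}
G_0v=(-1)^s\varepsilon\,\frac{r\beta+s\beta^{-1}}{2\sqrt2}\,v .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 6.1]{BV}, together with the eigenvalue of $G_0$ computed in the last section of that paper. The description of the limit of the $q$-Virasoro algebra given there is a separate result, which we neither use nor reprove.
\end{remark}

\begin{example}
For $N=1$ we have $W=1$, and \eqref{eq:CT} is a single coefficient of $\Gamma_{-b/\beta}$. So $\chi_{1,s}$ gives the elementary symmetric function $e_s$, and $\chi_{r,1}$ gives the coefficient of $z^r$ in $\Gamma_{1/\beta^2}(z)$. Up to factors, $\chi_{2,1}$ (R sector) gives $p_1^2+\beta^{-2}p_2$, and $\chi_{3,1}$ (NS sector) gives $p_1^3+3\beta^{-2}p_1p_2+2p_3$.

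For $r=s=2$ and $b=\beta$, the coefficients of $1$, $(z_1/z_2)^{\pm1}$, $(z_1/z_2)^{\pm2}$ in $W$ are proportional to $\kappa+1$, $-1$, $1-\kappa$. Hence $\chi_{2,2}$ gives $(\beta^2+1)e_2^2-2e_1e_3-2(\beta^2-1)e_4$.
\end{example}

\subsection{Proof of Theorem \ref{th:main}}

Put $\gamma=\beta^{-2}$. The vectors of level $rs/2$ in $F_{\alpha_{r,s}}$ annihilated by all positive modes form the kernel of a finite matrix with entries in $\C[\beta^{\pm1}]$. For generic $\beta$ this kernel has dimension at most one by Lemma~\ref{lem:unique}. For infinitely many $\beta$ it is nonzero by Proposition~\ref{prop:CT}. Hence it is one-dimensional over $\C(\beta)$, and for generic $\beta$ it is spanned by a vector $\chi(\beta)$ with polynomial coordinates. Let $\psi(\beta)=\iota(\chi(\beta))$.

Let $\beta$ be generic and $\beta^2$ a positive odd integer. Then $\chi(\beta)$ is proportional to the vector of Proposition~\ref{prop:CT} with $(b,N)=(\beta,r)$. By \eqref{eq:CT}, the function $\psi(\beta)$ is a linear combination of coefficients of $\Gamma_{-1}(z_1)\cdots\Gamma_{-1}(z_r)$. By Lemma~\ref{lem:Gamma} it satisfies (A).

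Let $\beta$ be generic and $\beta^{-2}$ a positive odd integer. The same argument with $(b,N)=(-\beta^{-1},s)$ shows that $\psi(\beta)$ is a linear combination of coefficients of $\Gamma_\gamma(z_1)\cdots\Gamma_\gamma(z_s)$. So it satisfies (B).

Each of the conditions (A), (B) on $\psi(\beta)$ says that certain Laurent polynomials in $\beta$ vanish, and each holds for infinitely many $\beta$. Therefore both hold identically. By Lemma~\ref{lem:AB}, for generic $\beta$ the function $\psi(\beta)$ is a multiple of $P^{(\gamma,2)}_{(r^s)}$. The multiple is nonzero since $\iota$ is injective. The first claim of Lemma~\ref{lem:unique} transfers the result to $M_{r,s}$. This proves (1).

Dividing $\chi(\beta)$ by the coefficient of $m_{(r^s)}$ in $\psi(\beta)$, we get $P^{(\gamma,2)}_{(r^s)}=\iota(v(\beta))$ with $v(\beta)$ rational in $\beta$. The map $\iota$ is injective and depends on $\beta$ only through a rescaling of the basis, so $v(\beta)$ is regular wherever the Uglov function is defined (see Remark~\ref{rem:special}). At all such $\beta$ it is singular by continuity. Finally, in the R sector, \eqref{eq:G0} holds for the vector $Q^s\ket{\alpha_{r,s}+s\beta^{-1}}$ of Proposition~\ref{prop:CT}, because $G_0$ anticommutes with $Q$ and $\alpha_{r,s}+s\beta^{-1}-\rho=\frac12(r\beta+s\beta^{-1})$. So it holds for $v(\beta)$ at infinitely many $\beta$, and hence identically. This proves (2).\qed

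\end{document}
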